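\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\calR}{\mathcal{R}}

\title{An $O(\log k)$-Approximation for Capacitated Sum of Radii\\ with Arbitrary Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the capacitated sum of radii problem with non-uniform hard capacities. The known constant-factor approximations for it take time exponential in the number $k$ of open facilities. To our knowledge, the best ratio in polynomial time has been $O(k)$, obtained from capacitated $k$-center.

We give a randomized polynomial-time $O(\log k)$-approximation. It violates neither the capacities nor the bound $k$, and it also handles outliers. The algorithm has two parts. The first is a dynamic program on trees that competes with all solutions of small \emph{width}, meaning that the facilities of each subtree are used at few different scales. The second is a random tree in which some solution of small width costs $O(\log k)$ times the optimum. This tree does not preserve any fixed solution. Instead, the analysis relocates the optimal facilities while the tree is being built. Whether a constant ratio is possible in polynomial time remains open.
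\end{abstract}

\section{Introduction}

An instance of the capacitated sum of radii (CSR) problem consists of facilities $F$ with capacities $u_i\in\mathbb Z_{\ge 0}$, clients $C$, a metric $d$ on $F\cup C$, and integers $k\ge1$ and $z\ge 0$. A solution opens a set $S\subseteq F$ with $|S|\le k$ and assigns all but at most $z$ clients to $S$, with at most $u_i$ clients going to each $i\in S$. The unassigned clients are the \emph{outliers}; the standard problem has $z=0$. The radius of an open facility is the distance to its farthest client, and we minimize the sum of the radii. Capacities are \emph{hard}: a facility cannot be opened twice.

Without capacities the problem is well understood. For $F=C$, Charikar and Panigrahy~\cite{CP04} gave a $3.504$-approximation, which was improved in~\cite{FJ22,BERW24}. Gibson, Kanade, Krohn, Pirwani and Varadarajan~\cite{GKKPV10} used random partitions to obtain a quasi-polynomial time approximation scheme. Grandoni, Gupta and Yadav~\cite{GGY26} recently gave a polynomial-time scheme.

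With capacities, progress has come from algorithms with running time $f(k)\cdot\poly(n)$. Inamdar and Varadarajan~\cite{IV20} obtained ratio $28$ for uniform capacities. For non-uniform capacities, Bandyapadhyay, Lochet and Saurabh~\cite{BLS23} obtained ratio $15+\epsilon$. This was lowered by Jaiswal, Kumar and Yadav~\cite{JKY24} and by Filtser and Gadekar~\cite{FG24}. Very recently, Feng, Li, Fan, Huang and Feng~\cite{FLFHF26} reached ratio $3$ in time $2^{O(k^2)}\poly(n)$ and showed that every smaller constant ratio is NP-hard; see also~\cite{CSR26}.

Much less is known in polynomial time. The sum of $k$ radii is within a factor $k$ of their maximum, so the algorithms for capacitated $k$-center and $k$-supplier~\cite{CHK12,ABCGMS15,CK14} give ratio $O(k)$. For uniform capacities one can get $O(\log n)$ from a tree embedding~\cite{FRT04} and a simple dynamic program. For non-uniform capacities we are not aware of any ratio better than $O(k)$. By comparison, capacitated $k$-median has an $O(\log k)$-approximation, due to Adamczyk, Byrka, Marcinkowski, Meesum and W{\l}odarczyk~\cite{ABMMW19}.

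\subsection{Our Results}

Let $n=|F|+|C|$, and let $\opt$ be the optimum cost. We assume that the instance is feasible and that $2\le k\le |F|$.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm for CSR with arbitrary hard capacities that opens at most $k$ facilities, respects all capacities, leaves at most $z$ outliers, and with high probability has cost $O(\log k)\cdot\opt$.
\end{theorem}

The theorem includes the case $F=C$. It also covers soft capacities, by making $k$ copies of each facility. It does not answer the question of whether CSR has a polynomial-time constant-factor approximation.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
\hline
\textbf{Ratio} & \textbf{Running time} & \textbf{Reference}\\ \hline
$15+\epsilon$ & $f(k,\epsilon)\,\poly(n)$ & \cite{BLS23}\\
$3+2\sqrt2+\epsilon$ & $f(k,\epsilon)\,\poly(n)$ & \cite{FG24}\\
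$3$ & $2^{O(k^2)}\poly(n)$ & \cite{FLFHF26}\\ \hline
$O(k)$ & $\poly(n)$ & via \cite{CHK12,ABCGMS15,CK14}\\
$O(\log k)$ & $\poly(n)$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Algorithms for CSR with non-uniform hard capacities and no violations.}
\end{table}

\subsection{Our Techniques}

The natural plan, following~\cite{ABMMW19}, is to reduce to $\poly(k)$ locations, embed them into a tree, and run a dynamic program. Both the first and the last step fail for CSR.

Consider the last step. A subtree may contain many open facilities whose radii reach different ancestors. A dynamic program has to know how much capacity reaches each ancestor, and it has to know this exactly, since the instance may have no spare capacity. Our observation is that a small deficit can be repaired by sending a few more facilities upward. So the total capacity of the $x$ largest facilities in a list is only needed up to the capacity of the next $\eta x$ facilities, for a small $\eta$. Under this rule the required numbers of bits telescope. If each subtree sends facilities to at most $w$ ancestors, then $\poly(n)\cdot(\log n)^{O(w)}$ states suffice. We arrange that $w=O(\log n/\log\log n)$.

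Now consider the first step. We cannot move clients to a few representatives. An optimal solution may have one large ball and many tiny balls inside it, and there may be $\Omega(n)$ places where the tiny balls could be. We therefore build the tree from the top down and discard candidate places as we go. A place is discarded when it is surrounded by many places that are at least as good and are well spread out. If the optimum uses a discarded place, we move its facility to one of those places. This may require enlarging one other ball. In that case the spread places were served by many small balls, and these pay for the enlargement. The surviving places behave like a set of $\poly(k)$ points in the random partition of C\u{a}linescu, Karloff and Rabani~\cite{CKR04}, so the analysis of Fakcharoenphol, Rao and Talwar~\cite{FRT04} gives a loss of $O(\log k)$.

Several ingredients have earlier sources. Ranking facilities by the smaller of their capacity and their number of nearby clients appears in~\cite{CK14}. Exchanges that move a ball to a denser place while preserving all loads are used in~\cite{FG24,FLFHF26}. Pruning a dynamic program by rounded states goes back to Ibarra and Kim~\cite{IK75}.

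\paragraph{Organization}
Section~\ref{sec:dp} gives the dynamic program. Section~\ref{sec:forest} constructs the random forest. Section~\ref{sec:analysis} shows that the forest has a cheap solution of small width, and proves Theorem~\ref{thm:main}. Three routine proofs are deferred to Appendix~\ref{sec:omitted}.

\section{Algorithm for Forest Instances}\label{sec:dp}

We treat $F$ and $C$ as disjoint sets of \emph{points}; distinct points may be at distance $0$. We may assume $1\le u_i\le n$ for all $i$. The \emph{load} of an open facility is its number of clients. Logarithms written $\log$ are to base $2$.

A \emph{forest of height $H$} is a rooted forest whose nodes are nonempty sets of points. The roots are disjoint and have level $H$. The children of a node of level $t\geq 1$ are disjoint subsets of it and have level $t-1$. A point of a node $Z$ is \emph{loose} in $Z$ if it lies in no child of $Z$.

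A \emph{forest solution} is a CSR solution in which every open facility is \emph{placed} at a node containing the facility and all its clients. Placing a facility at level $t$ costs $2^t$. The solution has \emph{width} at most $w$ if, for every node $Z$ of level $t$, the open facilities that lie in $Z$ are placed at no more than $w$ distinct levels $\tau\ge t$.

\begin{theorem}\label{thm:dp}
Given a forest of height $H$ and an integer $w\ge1$, we can find in time $\poly(n)\cdot((H+1)\log n)^{O(w)}$ a forest solution that costs at most $4$ times as much as the cheapest forest solution of width at most $w$, if one exists.
\end{theorem}

Throughout this section, let $h=(H+1)(\lceil\log n\rceil+1)$ and $\eta=1/(4h)$.

\subsection{Signatures of Capacity Lists}

A \emph{list} $b$ is a sequence $b_1\ge b_2\ge\cdots$ of at most $k$ capacities, padded with zeros. Let $E(b)$ be its sum. For real $x\ge 0$ define
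\[
P_b(x)=\int_0^x b_{\lceil y\rceil}\,dy=\max\Big\{\sum_j\theta_jb_j:\ \theta_j\in[0,1],\ \sum_j\theta_j\le x\Big\}.
\]
The second expression shows that merging two lists $b$ and $b'$ gives
\begin{equation}\label{eq:super}
P_{b\cup b'}(x+x')\ge P_b(x)+P_{b'}(x').
\end{equation}

A \emph{rank} is a power of $1+\eta$ in $[1,2k]$. For a rank $x$, let $\gamma_b(x)$ be the largest power of $2$ that is at most $b_{\lceil(1+\eta)x\rceil}$, or $0$ if this entry is $0$. Let $M$ be a set of at most $w$ ranks. The \emph{$M$-signature} of $b$ records $E(b)$ and, for each $x\in M$, the number $\gamma_b(x)$. If $\gamma_b(x)>0$, it also records
\[
\left\lfloor \frac{P_b(x)}{\eta x\,\gamma_b(x)}\right\rfloor .
\]

\begin{lemma}\label{lem:sig}
For every set $M$ of at most $w$ ranks, the following hold.
\begin{enumerate}[label=(\thelemma\alph*),leftmargin=*]
\item\label{sig:dom} If $b$ and $b'$ have the same $M$-signature, then $P_{b'}((1+\eta)x)\ge P_b(x)$ for all $x\in M$.
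\item\label{sig:count} There are at most $\poly(n)\cdot h^{O(w)}$ different $M$-signatures.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{sig:dom}, let $\gamma=\gamma_b(x)=\gamma_{b'}(x)$. If $\gamma=0$, then $P_{b'}((1+\eta)x)=E(b')=E(b)\ge P_b(x)$. Otherwise $P_{b'}$ has slope at least $\gamma$ on $[x,(1+\eta)x]$, and so $P_{b'}((1+\eta)x)\ge P_{b'}(x)+\eta x\gamma\ge P_b(x)$.

For \ref{sig:count}, let $x_1<x_2<\cdots$ be the ranks in $M$. There are at most $(n^2+1)(\log n+2)^w$ choices for $E(b)$ and the numbers $\gamma_j=\gamma_b(x_j)$. Fix one choice. The $\gamma_j$ are non-increasing. Put $x_0=0$ and $\gamma_{-1}=\gamma_0=n$.

Consider an index $j$ with $\gamma_j>0$. The integer recorded for $x_{j-1}$ confines $P_b(x_{j-1})$ to an interval of length $\eta x_{j-1}\gamma_{j-1}\le x_j\gamma_{j-2}$; for $j=1$ we simply have $P_b(x_0)=0$. Beyond $x_{j-1}$, the slope of $P_b$ is at most $2\gamma_{j-2}$. This is trivial for $j\le2$, and for $j\ge3$ it follows from $x_{j-1}\ge(1+\eta)x_{j-2}$. Hence $P_b(x_j)$ lies in a known interval of length $3x_j\gamma_{j-2}$. The integer recorded for $x_j$ therefore has at most
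\[
\frac{3\gamma_{j-2}}{\eta\gamma_j}+2\le\frac5\eta\cdot\frac{\gamma_{j-2}}{\gamma_j}
\]
possible values. The product of these bounds telescopes to at most $(5/\eta)^wn^2$.
\end{proof}

\subsection{Dynamic Programming}

A \emph{partial solution} on a point set $X$ opens at most $k$ facilities of $X$. Some of them are placed and have clients. The others are \emph{pending}, have no clients yet, and their capacities form a list $b$. We write $U$ for the number of unassigned clients of $X$. A partial solution also carries a cost, defined by the rules below.

To \emph{prune} a table of partial solutions, we keep one cheapest entry for each combination of the number of open facilities, the value $U$, a set $M$ of at most $w$ ranks, and an $M$-signature. There are $O(h\log k)$ ranks. By~\ref{sig:count}, a pruned table has $\poly(n)\cdot h^{O(w)}$ entries.

We process the nodes from the bottom up. A node $Z$ of level $t$ is handled in three steps.
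\begin{itemize}
\item \emph{Start.} Each child of $Z$ already has a table. A loose client gets a table with one entry, with $U=1$ and cost $0$. A loose facility gets two entries: closed at cost $0$, and pending at cost $2^t$.
\item \emph{Merge.} We combine these tables along a balanced binary tree. To combine two tables, we form all unions of one entry from each, add the costs, drop the unions with more than $k$ open facilities, and prune.
\item \emph{Finish.} For each entry and each $j\in\{0,\dots,k\}$, we keep the $j$ largest pending facilities pending (or all of them, if there are fewer), and pay $2^{t+1}$ for each. We place the other pending facilities at $Z$ and assign to them as many unassigned clients of $Z$ as possible. Then we prune.
\end{itemize}
At the end we choose, for each root, an entry with no pending facility. We minimize the total cost subject to opening at most $k$ facilities and leaving at most $z$ clients unassigned, counting the clients outside the roots. This is a standard dynamic program over two counters. A facility placed at level $t$ has paid at least $2^t$, so the result is a forest solution whose cost is at most the computed cost. The running time is as claimed.

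\subsection{Analysis of the Dynamic Program}

Fix a forest solution of width at most $w$. Let $S^*$ be its open facilities, and let $\tau_i$ be the level at which $i\in S^*$ is placed. Let $m_\tau(X)$ and $A_\tau(X)$ be the number and the total load of the facilities $i\in S^*\cap X$ with $\tau_i\ge\tau$. We call a partial solution on $X$ \emph{$(t,\kappa)$-good} if it opens $|S^*\cap X|$ facilities and
\begin{align}
U-E(b)&\le |X\cap C|-A_0(X),\label{eq:g1}\\
P_b(\kappa\, m_\tau(X))&\ge A_\tau(X)\qquad\text{for all }\tau\ge t,\label{eq:g2}\\
\text{its cost}&\le 4\sum_{i\in S^*\cap X}2^{\min\{t,\tau_i\}}.\label{eq:g3}
\end{align}
The \emph{depth} of a table is the largest number of prunings on a chain of tables leading to it. It is at most $h$. Let $\kappa_a=(1+\eta)^{2a}$, so that $\kappa_a\le e^{1/2}<2$ for $a\le h$.

\begin{lemma}\label{lem:good}
Let $Z$ have level $t$. Each table of depth $a$ in the start and merge steps for $Z$ has a $(t,\kappa_a)$-good entry. The finished table of $Z$, of depth $a$, has a $(t+1,\kappa_a)$-good entry.
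\end{lemma}

\begin{proof}
We use induction. The claim holds for the tables of loose points, because a loose facility $i\in S^*$ has $\tau_i\ge t$ and load at most $u_i$. By~\eqref{eq:super}, the union of two good entries is good for the larger of their two values of $\kappa$.

Next consider pruning a table with a good entry for $\kappa_a$. By the width bound, the numbers $m_\tau(X)$ in~\eqref{eq:g2} take at most $w$ positive values. Round each positive $\kappa_am_\tau(X)$ up to a rank, and let $M$ be the set of these ranks. Pruning keeps an entry of no larger cost with the same number of open facilities, the same $U$ and the same $M$-signature. By~\ref{sig:dom}, that entry is good for $(1+\eta)^2\kappa_a=\kappa_{a+1}$.

Finally, apply the finish step to a $(t,\kappa)$-good entry on $Z$, with $j=\min\{k,2m_{t+1}(Z)\}$. Let $b'$ and $U'$ be the resulting list and number of unassigned clients. We have $P_{b'}(x)=P_b(x)$ for $x\le 2m_{t+1}(Z)$, so~\eqref{eq:g2} holds for $\tau\ge t+1$. In particular $E(b')\ge A_{t+1}(Z)$. The cost rises by at most $4\cdot2^tm_{t+1}(Z)$, which is exactly the increase in the right side of~\eqref{eq:g3}. For~\eqref{eq:g1}, note that
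\[
U'-E(b')=\max\{U-E(b),\,-E(b')\}.
\]
The first term is at most $|Z\cap C|-A_0(Z)$ by induction. The facilities of $S^*\cap Z$ placed at levels up to $t$ serve only clients of $Z$, so $A_0(Z)-A_{t+1}(Z)\le|Z\cap C|$. This gives the same bound for the second term.
\end{proof}

For a root $Z$ we have $m_{H+1}(Z)=0$, so the proof uses $j=0$. Pruning preserves $E(b)$, so the good entry of $Z$ has no pending facility. Summing~\eqref{eq:g1} and~\eqref{eq:g3} over the roots proves Theorem~\ref{thm:dp}.

\section{Construction of the Random Forest}\label{sec:forest}

If $\opt=0$, we find an optimal solution by repeatedly opening the facility that serves the most additional clients at distance $0$. Otherwise we guess the largest radius of an optimal solution, and scale the metric so that this radius is $k$. Let $\calR$ be the set of powers of $4$ in $[1,4k)$. We call its elements \emph{classes}. Rounding each optimal radius up to a class gives a total of at most $4\,\opt+k\le5\,\opt$.

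We write $B(x,\rho)$ for the set of points within distance $\rho$ of $x$, and use the same notation when $x$ is a set. Let
\[
g=\max\{13,\lceil\tfrac12\log\log k\rceil\}\qquad\text{and}\qquad\lambda=2^g,
\]
so that $\lambda^2=O(\log k)$. A level is \emph{main} if it is a multiple of $g$.

\subsection{Sites and Territories}

For each class $r$, scan the facilities $i$ in non-increasing order of $\min\{u_i,|B(i,r)\cap C|\}$. Create a \emph{site} of class $r$ at $i$ if all earlier sites of class $r$ are more than $10r$ away. The \emph{value} $\val(s)$ of this site $s$ is the minimum above, and its \emph{cell} is $B(s,r)$. Sites of one class are always listed in the order of their creation. Sites of different classes are different objects, even if they are at the same facility.

The \emph{territory} $T(s)$ of a site of class $r$ is the smallest superset of $B(s,11r)$ that contains every cell of class at most $r$ that it meets.

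\begin{lemma}\label{lem:terr}
Let $s$ be a site of class $\rho$, and let $r$ be a class.
\begin{enumerate}[label=(\thelemma\alph*),leftmargin=*]
\item\label{terr:size} $T(s)\subseteq B(s,15\rho)$.
\item\label{terr:big} If $r\le\rho$, each cell of class $r$ is contained in $T(s)$ or disjoint from it.
\item\label{terr:small} If $r>\rho$, then $T(s)$ meets at most one cell of class $r$.
\end{enumerate}
\end{lemma}

The analysis maintains a \emph{reference solution}. This is a feasible CSR solution in which every open facility has positive load and a class, and the classes sum to at most $5\,\opt$. Each open facility is in one of two states.
\begin{itemize}
\item It is \emph{placed} at a node that contains it and its clients.
\item It is \emph{active} at a site $s$ of its class. Then $T(s)$ contains it and its clients, and its load is at most $\val(s)$.
\end{itemize}
Several facilities may be active at one site. To \emph{move} a facility to a site $s$ means to close it and open the facility at $s$, active at $s$, with the same class and load. For accounting purposes we treat the two as the same facility.

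\subsection{Construction of the Roots}

For each class, scan its sites in order. Choose a site as a \emph{leader} if it is more than $200k$ away from the earlier leaders of its class, and stop once the class has $k$ leaders. A site is \emph{kept} if it is within $200k$ of a leader of its class.

\begin{lemma}\label{lem:roots}
There is a reference solution in which every open facility is active at a kept site.
\end{lemma}

Take the balls of radius $260k$ around all leaders, and repeatedly unite intersecting ones. The resulting sets are the roots. Each has diameter at most $520k^2|\calR|$. By~\ref{terr:size}, the territory of each kept site lies in a root. Let $H=O(\log k)$ be the smallest main level with $2^{H-8}\ge520k^2|\calR|$, and give the roots level $H$.

Every node $Z$ comes with a set $\Lambda(Z)$ of sites whose territories lie in $Z$. For a root, these are the kept sites in it.

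\subsection{Splitting a Node}

Let $\delta_t=2^{t-8}$ and $q(\rho)=8k^2\rho^2$. Nodes of level $g$ are leaves. Every node of higher level is split by Algorithm~\ref{alg:split}, with fresh randomness. Each node of level $t$ then has diameter at most $2^t$. So the sum of radii of a forest solution is at most its cost in the forest.

\begin{algorithm}[ht]
\caption{splitting a node $Z$ of level $t>g$}\label{alg:split}
\begin{algorithmic}[1]
\For{each class $r$}
\State $K_r\gets\emptyset$
\For{each site $s\in\Lambda(Z)$ of class $r$, in order}
\If{$|K_r\cap B(s,\delta_t)|\ge q(\delta_t)$} mark $s$ \emph{dead}
\ElsIf{$|K_r\cap B(s,\rho)|\ge q(\rho)$ for some $\rho\in\{1,2,4,\dots,\delta_t/8\}$} mark $s$ \emph{skipped}
\Else{} mark $s$ \emph{selected} and add it to $K_r$
\EndIf
\EndFor
\EndFor
\State $K(Z)\gets\bigcup_rK_r$
\State choose a uniformly random order of $K(Z)$ and a uniform $\mu\in[2^t/8,2^t/4]$
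\State give each point of $Z$ to the first site of $K(Z)$ within distance $\mu$, if there is one
\For{each site that receives a nonempty set $Z'$}
\State make $Z'$ a child of $Z$
\State $\Lambda(Z')\gets\{s\in\Lambda(Z): s\text{ is not dead and }T(s)\subseteq Z'\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:select}
Let $Z$ be a node of level $t>g$.
\begin{enumerate}[label=(\thelemma\alph*),leftmargin=*]
\item\label{sel:pack} For every real $\rho\in[1,\delta_t]$, a set of diameter at most $\rho$ contains at most $64q(\rho)$ sites of $K(Z)$ of any one class.
\item\label{sel:child} If $t>g+1$, then for every child $Z'$ of $Z$ and every point set $X$,
\[
|K(Z')\cap X|\le1025\,|K(Z)\cap B(X,\delta_t/8)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{sel:pack}, round $\rho$ up to a radius $\rho'\le8\rho$ that the algorithm tests. The last site of the given class selected in the set passed the test for $\rho'$. So the set has at most $q(\rho')\le64q(\rho)$ such sites.

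For \ref{sel:child}, consider one class at a time. A site of $K(Z')\cap X$ was either selected or skipped at $Z$. The selected ones belong to $K(Z)\cap X$. Each skipped one $s$ has a radius $\rho_s\le\delta_t/8$ such that $B(s,\rho_s)$ contains at least $q(\rho_s)$ sites of $K(Z)$. Choose disjoint balls greedily among these, in non-increasing order of radius. Every skipped site of $K(Z')\cap X$ then lies in $B(s,2\rho_s)$ for a chosen $s$. This set has diameter at most $4\rho_s\le\delta_{t-1}$. By~\ref{sel:pack} it contains at most $64q(4\rho_s)=1024q(\rho_s)$ sites of $K(Z')$. The chosen balls are disjoint and lie in $B(X,\delta_t/8)$, which gives the bound.
\end{proof}

A set $X$ is \emph{cut at $Z$} if $X\cap Z$ meets a child of $Z$ but is not contained in that child. A superset of a cut set is also cut. For a point $x$, define
\[
\psi(Z,x)=1+\ln\frac{\max\{1,|K(Z)|\}}{\max\{1,|K(Z)\cap B(x,2^t/16)|\}},
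\]
where $t$ is the level of $Z$. The next lemma is the usual estimate from~\cite{CKR04,FRT04}.

\begin{lemma}\label{lem:cut}
Condition on the splits at all levels above $t$, and let $Z$ be a node of level $t>g$. For every point $x$ and every $\rho\le2^t/16$, the ball $B(x,\rho)$ is cut at $Z$ with probability at most $16\rho\,\psi(Z,x)/2^t$.
\end{lemma}

The sets $K(Z)$ change from node to node, and the facilities of the reference solution will move. The terms $\psi$ nevertheless telescope.

\begin{lemma}\label{lem:telescope}
Let $Z_H\supseteq Z_{H-1}\supseteq\dots\supseteq Z_{t_0}$ be a path from a root, with $t_0>g$. Let $x_t\in Z_t$ be points with $d(x_{t+1},x_t)\le5\delta_t$ for $t_0\le t<H$. Then $\sum_{t=t_0}^H\psi(Z_t,x_t)=O(\log k)$, for every outcome of the random choices.
\end{lemma}

\begin{proof}
Let $N_t=\max\{1,|K(Z_t)|\}$. The root has diameter at most $\delta_H$, so $N_H\le64|\calR|q(\delta_H)=k^{O(1)}$ by~\ref{sel:pack}. By~\ref{sel:child}, $N_t\le1025^HN_H=k^{O(1)}$ for all $t$. So the six lowest terms of the sum contribute $O(\log k)$.

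Let $t\ge t_0+6$. Applying~\ref{sel:child} six times gives
\[
|K(Z_{t-6})|\le1025^6\,|K(Z_t)\cap B(Z_{t-6},\delta_t/4)|.
\]
We have $d(x_t,x_{t-6})\le5\delta_t$, and $Z_{t-6}$ has diameter at most $2^{t-6}=4\delta_t$. Hence $B(Z_{t-6},\delta_t/4)\subseteq B(x_t,16\delta_t)=B(x_t,2^t/16)$. It follows that $\psi(Z_t,x_t)\le O(1)+\ln N_t-\ln N_{t-6}$. These bounds sum to at most $O(H)+6\max_t\ln N_t=O(\log k)$.
\end{proof}

\section{Analysis of Cost and Width}\label{sec:analysis}

We now turn the reference solution of Lemma~\ref{lem:roots} into a forest solution. The transformation is used only in the analysis.

\subsection{Transforming the Reference Solution}

We process the levels $t=H,H-1,\dots,g$. At the start of level $t$, the site of each active facility belongs to $\Lambda(Z)$ for a node $Z$ of level $t$, and we say that the facility is active \emph{in $Z$}. We perform the following steps in order, each for all nodes $Z$ of level $t$.
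\begin{enumerate}[label=(\Alph*)]
\item If $t$ is main, place at $Z$ every facility active in $Z$ whose class exceeds $2^t/\lambda^2$.
\item For each class $r$, repeat the following while some facility of class $r$ is active in $Z$ at a dead site. Let $s$ be the earliest such site. Let $G$ be the set of facilities of class $r$ active in $Z$ at dead sites within $4\delta_t$ of $s$. Let $Q$ be a set of $q(\delta_t)$ selected sites of class $r$ that precede $s$ and lie within $\delta_t$ of it. Apply Lemma~\ref{lem:exchange} below.
\item Reveal the split of $Z$. If a facility of class $r$ is active in $Z$ at a site $s$, and $B(s,15r)$ is cut at $Z$, place the facility at $Z$.
\end{enumerate}
At level $g$, step (A) places all remaining facilities and the process ends. For every $t$ there is a main level in $[t,t+g)$. So after step (A), every active facility has class
\begin{equation}\label{eq:small}
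r\le2^t/\lambda\le\delta_t/32.
\end{equation}

\begin{lemma}\label{lem:exchange}
In an iteration of step (B), we can place at most one active facility at a main level, and then move all active facilities of $G$ to sites of $Q$. If a facility is placed, its cost is
\[
O(1)\cdot\sum_{i\in I}\lambda r_i^2/2^t .
\]
Here $I$ is the set of facilities active in $Z$ at the start of the iteration whose territories meet a cell of $Q$, and $r_i$ is the class of $i$.
\end{lemma}

\begin{proof}
Call the open facilities \emph{servers}, and add one more server that holds the outliers. The \emph{region} of a server is the territory of its site if it is active, its node if it is placed, and the whole space for the outlier server. We call the placed facilities and the outlier server \emph{wide}. All placements so far are at levels at least $t$, so the region of a wide server contains $Z$ or is disjoint from it.

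The cells of $Q$ are disjoint subsets of $Z$. Every site of $Q$ precedes the site of every facility in $G$, so its value is at least the load of any such facility. In particular, every cell of $Q$ contains a client.

Discard from $Q$ the sites whose facility is open, and those whose cell meets the region of an active server of class less than $r$. By~\ref{terr:small}, at most $2k$ sites are discarded. By~\ref{terr:big}, a server with a client in a remaining cell has that whole cell in its region.

Form the bipartite graph between servers and remaining cells, where the weight of an edge is the number of clients that the server has in the cell. While the edges of positive weight contain a cycle, alternately raise and lower the weights along it until one vanishes. This reassigns clients within regions and preserves all loads and the number of outliers. In the end the graph is a forest with at most $k+1$ servers, so at most $k$ cells have more than one server. We say that each other cell is \emph{owned} by its only server. At least $q(\delta_t)-3k$ cells are owned.

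Suppose that the wide servers together own fewer than $k$ cells. Then the active servers own at least $q(\delta_t)-4k\ge q(\delta_t)/2\ge k^2$ cells, so one of them owns at least $k$. Place it at the lowest node of main level that is $Z$ or an ancestor of $Z$. This costs at most $\lambda2^t$. An active owner $i$ belongs to $I$. Its region has diameter at most $30r_i\le\delta_t$, by~\ref{terr:size} and~\eqref{eq:small}. So it owns at most $64q(30r_i)$ cells, by~\ref{sel:pack}. Therefore
\[
\sum_{i\in I}64\cdot900\,r_i^2\ge\delta_t^2/2=2^{2t}/2^{17},
\]
which gives the stated bound on $\lambda2^t$.

In either case, the wide servers now own at least $k$ cells. Give each active $i\in G$ a different one of them, and let $\ell$ be the load of $i$. Open the facility at the site of this cell, and let it take $\ell$ clients of the cell from the owner. This is possible because the site has value at least $\ell$. Close $i$ and give its $\ell$ clients to that owner, whose region contains $Z$. All loads and the number of outliers are unchanged.
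\end{proof}

A moved facility is at a selected site. So each facility moves at most once per level, and its site shifts by at most $5\delta_t$.

After step (B), no active facility is at a dead site. The site $s$ of an active facility is therefore within $\delta_t/8$ of $K(Z)$, and lies in a child $Z'$. If the facility is not placed in step (C), then $T(s)\subseteq B(s,15r)\cap Z\subseteq Z'$, so $s\in\Lambda(Z')$. This is the condition needed at the start of level $t-1$. Hence the process ends with a forest solution.

\subsection{Bounding the Cost}

\begin{lemma}\label{lem:cost}
The resulting forest solution has expected cost $O(\log k)\cdot\opt$.
\end{lemma}

\begin{proof}
Fix a facility of class $\rho$. As the classes sum to at most $5\,\opt$, it suffices to charge it $O(\rho\log k)$ in expectation. If it is placed in step (A), it costs less than $\lambda^2\rho=O(\rho\log k)$.

For step (B), we charge each placement to the set $I$ as in Lemma~\ref{lem:exchange}. Fix a level $t$, the node in which our facility is active, and a class $r$. The sites $s$ chosen in different iterations are more than $4\delta_t$ apart. So cells from different sets $Q$ are more than $2\delta_t-2r\ge\delta_t$ apart. The territory of our facility has diameter at most $\delta_t$, and changes at most once at this level. The facility is therefore charged at most twice for the pair $(t,r)$. By~\eqref{eq:small}, it is charged only when $2^t\ge\lambda\rho$. Its total charge is
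\[
O(|\calR|)\sum_{t:\,2^t\ge\lambda\rho}\frac{\lambda\rho^2}{2^t}=O(\rho\log k).
\]

For step (C), suppose that the facility is active in $Z_t$, at a site located at $x_t$, when this step begins at level $t$. This event, $Z_t$ and $x_t$ depend only on the splits at higher levels. By Lemma~\ref{lem:cut}, the conditional expected cost of the step is at most $240\rho\,\psi(Z_t,x_t)$. The points $x_t$ satisfy the hypothesis of Lemma~\ref{lem:telescope}. So these bounds sum to $O(\rho\log k)$ in every outcome.
\end{proof}

\subsection{Bounding the Width}

\begin{lemma}\label{lem:width}
With probability at least $3/4$, the resulting forest solution has width $O(\log n/\log\log n)$.
\end{lemma}

\begin{proof}
Call a level $t>g$ \emph{bad} for a point $x$ if $x$ lies in a node $Z$ of level $t$ and $B(x,31\cdot2^t/\lambda)$ is cut at $Z$. Let $J_t$ be the indicator of this event, and let $p_t$ be its probability given the splits at higher levels. Lemmas~\ref{lem:cut} and~\ref{lem:telescope}, with $x_t=x$, give $\lambda\sum_tp_t=O(\log k)$ in every outcome. Conditioning on one level at a time shows that
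\[
\mathbb E\left[\prod_t\frac{\lambda^{J_t}}{1+(\lambda-1)p_t}\right]=1 .
\]
The product of the denominators is at most $\exp(\lambda\sum_tp_t)=k^{O(1)}$. Hence $\mathbb E[\lambda^{\sum_tJ_t}]\le k^{O(1)}$. By Markov's inequality and a union bound, with probability at least $3/4$ every point has $O(\log n/g)$ bad levels. Assume that this holds.

Take a node $Y$ of level $t'$ and a point $x\in Y$. Suppose that a facility $i\in Y$ is placed at a level $t\ge t'+g$ that is not main. This happened in step (C), at the ancestor $Z$ of $Y$ of level $t$. Let $s$ and $r$ be the site and class of $i$ at that time. Then $B(s,15r)$ was cut at $Z$. Since $d(i,s)\le15r$, $r\le2^t/\lambda$ and $d(x,i)\le2^{t'}\le2^t/\lambda$, this ball lies in $B(x,31\cdot2^t/\lambda)$. So $t$ is bad for $x$.

Counting the main levels, the levels in $[t',t'+g)$ and the bad levels, the width is at most $H/g+g+O(\log n/g)=O(\log n/g)$. If $\log k\ge\sqrt{\log n}$, then $g\ge\frac14\log\log n$ and the lemma follows. Otherwise the width is at most $H+1=O(\sqrt{\log n})$.
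\end{proof}

By Lemmas~\ref{lem:cost} and~\ref{lem:width} and Markov's inequality, with probability at least $1/2$ the forest has a solution of cost $O(\log k)\cdot\opt$ and width at most $w=O(\log n/\log\log n)$. Since $H=O(\log n)$, the algorithm of Theorem~\ref{thm:dp} runs in polynomial time for this $w$, and it loses a factor of $4$.

We run it on $O(\log n)$ independent forests for each guess of the largest radius, and return the best solution found. If none is found, we open the $k$ facilities of largest capacity and use any feasible assignment. This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\small
\bibitem{ABMMW19} M. Adamczyk, J. Byrka, J. Marcinkowski, S. M. Meesum and M. W{\l}odarczyk. Constant-factor FPT approximation for capacitated $k$-median. ESA 2019.
\bibitem{ABCGMS15} H.-C. An, A. Bhaskara, C. Chekuri, S. Gupta, V. Madan and O. Svensson. Centrality of trees for capacitated $k$-center. \emph{Mathematical Programming} 154, 2015.
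\bibitem{BLS23} S. Bandyapadhyay, W. Lochet and S. Saurabh. FPT constant-approximations for capacitated clustering to minimize the sum of cluster radii. SoCG 2023.
\bibitem{BERW24} M. Buchem, K. Ettmayr, H. K. K. Rosado and A. Wiese. A $(3+\epsilon)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. SODA 2024.
\bibitem{CKR04} G. C\u{a}linescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM Journal on Computing} 34, 2004.
\bibitem{CSR26} Capacitated sum of radii: improved FPT approximations and hardness bounds. arXiv:2612.07177, 2026.
\bibitem{CP04} M. Charikar and R. Panigrahy. Clustering to minimize the sum of cluster diameters. \emph{Journal of Computer and System Sciences} 68, 2004.
\bibitem{CHK12} M. Cygan, M. Hajiaghayi and S. Khuller. LP rounding for $k$-centers with non-uniform hard capacities. FOCS 2012.
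\bibitem{CK14} M. Cygan and T. Kociumaka. Constant factor approximation for capacitated $k$-center with outliers. STACS 2014.
\bibitem{FRT04} J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{Journal of Computer and System Sciences} 69, 2004.
\bibitem{FLFHF26} H. Feng, Z. Li, C. Fan, J. Huang and Q. Feng. Optimal FPT approximations for capacitated sum of radii. arXiv:2612.36267, 2026.
\bibitem{FG24} A. Filtser and A. Gadekar. FPT approximations for capacitated sum of radii and diameters. arXiv:2409.04984, 2024.
\bibitem{FJ22} Z. Friggstad and M. Jamshidian. Improved polynomial-time approximations for clustering with minimum sum of radii or diameters. ESA 2022.
\bibitem{GKKPV10} M. Gibson, G. Kanade, E. Krohn, I. A. Pirwani and K. Varadarajan. On metric clustering to minimize the sum of radii. \emph{Algorithmica} 57, 2010.
\bibitem{GGY26} F. Grandoni, A. Gupta and J. Yadav. A PTAS for the minimum sum of radii problem. arXiv:2612.20647, 2026.
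\bibitem{IK75} O. H. Ibarra and C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{Journal of the ACM} 22, 1975.
\bibitem{IV20} T. Inamdar and K. Varadarajan. Capacitated sum-of-radii clustering: an FPT approximation. ESA 2020.
\bibitem{JKY24} R. Jaiswal, A. Kumar and J. Yadav. FPT approximation for capacitated sum of radii. ITCS 2024.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:terr}]
Consider the intersection graph of the cells of class at most $\rho$. We show by induction on $\rho$ that the union of each component has diameter at most $4\rho$. By induction, the components formed by the smaller classes have diameter at most $\rho$; for $\rho=1$ there are none. Two cells of class $\rho$ are more than $8\rho$ apart, so they neither intersect nor meet a common smaller component. A component therefore has at most one cell of class $\rho$, and its diameter is at most $\rho+2\rho+\rho$.

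The territory $T(s)$ is the union of $B(s,11\rho)$ and the components that meet it. This proves~\ref{terr:size}. Property~\ref{terr:big} holds by definition. For~\ref{terr:small}, the territory has diameter at most $30\rho\le7.5r$, while cells of class $r$ are more than $8r$ apart.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
Take an optimal solution without empty facilities, and let the class $r$ of an open facility $i$ be its rounded radius. Its load is at most $\min\{u_i,|B(i,r)\cap C|\}$. By the greedy construction, some site $s$ of class $r$ within $10r$ of $i$ has at least this value. The facility and its clients lie in $B(s,11r)\subseteq T(s)$, so we can make it active at $s$.

Suppose that a facility is active at a site $s$ that is not kept. Then its class has $k$ leaders, and they all precede $s$. Their cells are more than $192k$ apart, and every territory has diameter at most $120k$. So the territory of each other open facility meets at most one of these cells. The territory $T(s)$ meets none, because $s$ is more than $200k$ from each of the leaders.

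Hence the cell of some leader meets no territory of an open facility. The facility at this leader is closed, and all clients in its cell are outliers. Its value is at least $\val(s)$. We move our facility there, fill it to its old load from the cell, and make its former clients outliers. Repeating this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Number the sites of $K(Z)$ as $s_1,s_2,\dots$ in non-decreasing order of distance from $x$. Suppose that $B(x,\rho)$ is cut. Among the sites within $\mu+\rho$ of $x$, let $s_j$ be the first in the random order. No earlier site receives a point of $B(x,\rho)$. So $\mu<d(x,s_j)+\rho$, since otherwise $s_j$ would receive all of $B(x,\rho)\cap Z$.

Thus $\mu$ lies in an interval of length $2\rho$ around $d(x,s_j)$, and $s_j$ comes first among $s_1,\dots,s_j$. These two events are independent, with probabilities at most $16\rho/2^t$ and $1/j$. Moreover $d(x,s_j)>\mu-\rho\ge2^t/16$, so $j>|K(Z)\cap B(x,2^t/16)|$. The sum of $1/j$ over these indices is at most $\psi(Z,x)$.
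\end{proof}

\end{document}
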